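\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\lp}[1]{{}^{\perp}#1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\rad}{rad}

\title[Torsion Classes and the Second Brauer--Thrall Problem]
{On Torsion Classes and \\ the Second Brauer--Thrall Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a module over a finite dimensional algebra over an algebraically
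closed field. We ask whether the torsion class $\lp{N}$ must be of finite
type if it has only finitely many modules of each dimension.
First, we prove that such a class has only finitely many bricks and is
functorially finite. Second, we prove that the question for all $\lp{N}$ is
equivalent to the same question for bipartite bimodule problems.
Finally, we reduce to it the question for certain resolving subcategories.
We do not settle the question for bimodule problems.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction} \label{s0}

Call a class of modules \emph{discrete} if it has only finitely many
isomorphism classes in each dimension, and \emph{finite} if it has only
finitely many isomorphism classes of indecomposables. The second
Brauer--Thrall theorem says that a discrete module category of a finite
dimensional algebra over an algebraically closed field is finite. Nazarova
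and Roiter approached it through matrix problems (\cite{NR}, see also
\cite{Ri}), and proofs through coverings were given by Bautista and Bongartz
(\cite{Ba}, \cite{Bo}). It is natural to ask for the same statement in
subcategories, for instance in the functorially finite torsion classes of
Auslander and Smal\o{} (\cite{AS}). The classical theorem does not answer
this, because the families it provides need not lie in the subcategory.
On the other hand, Demonet, Iyama and Jasso showed that an algebra has only
finitely many bricks exactly when all its torsion classes are functorially
finite (\cite{DIJ}). Mousavand and Paquette studied when infinitely many
bricks force a family of bricks of one dimension (\cite{MP1}, \cite{MP2}).

In this paper we consider the torsion classes
$\lp{N} = \{X : \Hom_A(X,N)=0\}$ defined by one finite dimensional module $N$.
Every functorially finite torsion class has this form. Our results fall short
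of the full second Brauer--Thrall statement for these classes. We prove it for
every $\lp{N}$ which contains infinitely many bricks, and in particular for
every $\lp{N}$ which is not functorially finite. For the remaining classes we
obtain only a reduction to bimodule problems.

In Section \ref{s1}, we show that a discrete $\lp{N}$ has finitely many bricks
(Theorem \ref{thm1.5}). The main point is that, over a suitable factor algebra,
large bricks would have second syzygies of bounded dimension. We then evaluate
the Euler form at a limit of $g$-vectors. The closest earlier argument that we
know is the $\tau$-convergence criterion of Mousavand and Paquette, recalled in
\cite{MP2}, Section 1, which starts from $\tau$-rigid modules with small
endomorphism rings. A theorem of Fei and of Asai and Iyama lets us stay inside
$\lp{N}$.
In Section \ref{s2}, we show that the problems for the classes $\lp{N}$, for
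bipartite bimodule problems, and for bipartite bimodule problems with a rank
condition are equivalent (Theorem \ref{thm2.4}).
In Section \ref{s3}, we apply this to modules of bounded projective dimension
(Proposition \ref{prop3.1}).

\section{Bricks in Discrete Torsion Classes} \label{s1}

Throughout, $k$ is an algebraically closed field, $D=\Hom_k(-,k)$, and all
algebras and modules are finite dimensional over $k$. We denote by
$\cat{mod}A$ (resp., $\cat{proj}A$) the category of left (resp., projective
left) $A$-modules. A module $B$ is a brick if $\End_A(B)=k$.

An element $\theta \in K_0(\cat{proj}A)$ defines an additive function on
$\cat{mod}A$ by $[P](X)=\dim\Hom_A(P,X)$. For $\theta=[P^0]-[P^{-1}]$ we set
\[
\ell(\theta)=\dim P^0-\dim P^{-1}, \qquad
\chi(\theta)=\theta(P^0)-\theta(P^{-1}).
\]
Then $\ell$ is a linear form and $\chi$ is a quadratic form, both with integer
coefficients. We extend this notation to
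$K_0(\cat{proj}A)\otimes\mathbb{R}$.

\begin{lem}[\cite{Fe}, \cite{AI}] \label{lem1.1}
Let $\theta=[P^0]-[P^{-1}]$, where $P^0$ and $P^{-1}$ have no common nonzero
direct summand. For any module $N$, the following hold.
\begin{enumerate}
\item If $\theta(L)\leq 0$ for every submodule $L$ of $N$, then
$\Hom_A(p,N)$ is injective for some $m\geq 1$ and some
$p:(P^{-1})^m\to (P^0)^m$.
\item If $\theta(L)\geq 0$ for every factor module $L$ of $N$, then
$\Hom_A(p,N)$ is surjective for some $m\geq 1$ and some
$p:(P^{-1})^m\to (P^0)^m$.
\end{enumerate}
\end{lem}

The next lemma is a form of Drozd's argument on weakly positive quadratic
forms.

\begin{lem} \label{lem1.2}
Let $C$ be a rational polyhedral cone in $K_0(\cat{proj}A)\otimes\mathbb{R}$.
Assume that $\chi(\theta)>0$ for every lattice point $\theta\in C$ with
$\ell(\theta)>0$. Then $\chi(w)>0$ for every $w\in C$ with $\ell(w)>0$.
\end{lem}

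\begin{proof}
Let $F$ be the face of $C$ whose relative interior contains $w$, and let $V$ be
its linear span, which is a rational subspace. The points of the relative
interior of $F$ at which $\ell>0$ form an open subset $O$ of $V$. Rational
points are dense in $O$, so $\chi\geq 0$ on $O$. If $\chi(w)=0$, then $w$ is a
local minimum of $\chi|_V$ and therefore lies in the radical of $\chi|_V$.
This radical is a rational subspace which meets $O$, so it contains a rational
point of $O$. A positive multiple of this point contradicts the assumption.
\end{proof}

\begin{lem} \label{lem1.3}
Let $\mcal{T}$ be a discrete torsion class and $B,H\in\mcal{T}$. If $B$ is a
brick and $\Hom_A(H,B)=0$, then
\[
\dim\Ext^1_A(B,H)\leq\dim\End_A(H).
\]
\end{lem}

\begin{proof}
The middle terms of the extensions $0\to H\to E\to B\to 0$ belong to $\mcal{T}$
and have the same dimension, so they fall into finitely many isomorphism
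classes. Since $\Hom_A(H,B)=0$, an isomorphism between two middle terms induces
automorphisms of $H$ and of $B$, and the latter is a scalar. Thus $\Aut_A(H)$
has finitely many orbits on $\Ext^1_A(B,H)$.
\end{proof}

\begin{lem} \label{lem1.4}
Let $\mcal{T}$ be a discrete torsion class with infinitely many bricks. Then
there is a factor algebra $\bar{A}$ of $A$ such that
\begin{enumerate}
\item[(i)] $D\bar{A}\in\mcal{T}$,
\item[(ii)] infinitely many bricks $B\in\mcal{T}\cap\cat{mod}\bar{A}$ satisfy
$\Hom_A(D\bar{A},B)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be maximal among the ideals which annihilate infinitely many bricks of
$\mcal{T}$. Let $\mcal{B}$ be the set of bricks of $\mcal{T}$ annihilated by
$I$, and set $\bar{A}=A/I$. Every infinite subset of $\mcal{B}$ has annihilator
$I$. Hence some finite direct sum of its members is a faithful
$\bar{A}$-module, and so generates $D\bar{A}$. In particular, (i) holds.

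Suppose that $\Hom_A(D\bar{A},B)\neq 0$ for infinitely many $B\in\mcal{B}$.
The images of such morphisms belong to $\mcal{T}$ and have bounded dimension.
Since $\mcal{T}$ is discrete, there are a nonzero factor module $U$ of
$D\bar{A}$ and an infinite subset $\mcal{B}'\subset\mcal{B}$ such that $U$ is
isomorphic to a proper submodule of every member of $\mcal{B}'$. As
$\mcal{B}'$ generates $D\bar{A}$, it generates $U$, and there is a nonzero
morphism $B\to U$ with $B\in\mcal{B}'$. The composite $B\to U\to B$ is neither
zero nor invertible, a contradiction.
\end{proof}

\begin{thm} \label{thm1.5}
Let $N\in\cat{mod}A$. If $\lp{N}$ is discrete, then it contains only finitely
many bricks.
\end{thm}

\begin{proof}
Suppose not, and take $\bar{A}=A/I$ as in Lemma \ref{lem1.4}. Replacing $A$ by
$\bar{A}$ and $N$ by its largest submodule annihilated by $I$, we may assume
that $DA\in\lp{N}$, and that there are bricks $B_n\in\lp{N}$ with
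\[
\Hom_A(DA,B_n)=0 \quad\text{and}\quad d_n=\dim B_n\to\infty .
\]
Let $C$ be the cone of all $\theta\in K_0(\cat{proj}A)\otimes\mathbb{R}$ such
that $\theta(L)\leq 0$ for every submodule $L$ of $N$ and $\theta(H)\geq 0$ for
every factor module $H$ of $DA$. Only finitely many dimension vectors occur in
these conditions, so $C$ is a rational polyhedral cone.

\smallskip
Step 1: We show that $\chi(\theta)>0$ for every lattice point $\theta\in C$
with $\ell(\theta)>0$. The conclusions of Lemma \ref{lem1.1} are open
conditions on $p$ and are preserved by direct sums. After replacing $\theta$
by a positive multiple, we may therefore write $\theta=[P^0]-[P^{-1}]$ so that
\[
O=\{p\in\Hom_A(P^{-1},P^0) : \Hom_A(p,N) \text{ is injective},\
\Hom_A(p,DA) \text{ is surjective}\}
\]
is a nonempty open set. Each $p\in O$ is injective, and $\Cok p$ is a module in
$\lp{N}$ of dimension $\ell(\theta)$.

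Two epimorphisms from $P^0$ onto the same module differ by an automorphism of
$P^0$. Hence two elements of $O$ with isomorphic cokernels lie in the same
orbit of $\Aut_A(P^{-1})\times\Aut_A(P^0)$. It follows that $O$ consists of
finitely many orbits, and some $p\in O$ has a dense orbit. Consider the linear
map
\[
\End_A(P^{-1})\oplus\End_A(P^0)\to\Hom_A(P^{-1},P^0),\quad
(f,g)\mapsto gp-pf .
\]
Its kernel is an algebra whose group of units is the stabilizer of $p$. So its
rank is the dimension of the orbit, and it is surjective. For $X=\Cok p$ this
means that $\Ext^1_A(X,X)=0$. Thus
\[
\chi(\theta)=\theta(X)=\dim\End_A(X)>0 .
\]

\smallskip
Step 2: Take minimal projective presentations
\[
0\to K_n\to P_n^{-1}\xrightarrow{p_n} P_n^0\to B_n\to 0 .
\]
We show that $\dim K_n$ is bounded. Every factor module $H$ of $DA$ belongs to
$\lp{N}$ and satisfies $\Hom_A(H,B_n)=0$. By Lemma \ref{lem1.3},
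\begin{equation} \label{eq1.6}
\dim\Ext^1_A(B_n,H)\leq(\dim A)^2 .
\end{equation}
If $S$ is a simple module with injective envelope $E(S)$, then minimality gives
\[
\Hom_A(K_n,S)\cong\Ext^2_A(B_n,S)\cong\Ext^1_A(B_n,E(S)/S).
\]
So the tops of the $K_n$ have bounded dimension, and hence so do the $K_n$.

\smallskip
Step 3: Set $\theta_n=[P_n^0]-[P_n^{-1}]$. Both $P_n^0$ and $P_n^{-1}$ have
dimension at most $(\dim A)^2d_n$. Passing to a subsequence, we may assume that
$\theta_n/d_n$ converges to a vector $w$. Since
$\ell(\theta_n)=d_n-\dim K_n$, we have $\ell(w)=1$. For any module $X$,
\begin{equation} \label{eq1.7}
\theta_n(X)=\dim\Hom_A(B_n,X)-\dim\Cok\Hom_A(p_n,X).
\end{equation}
For a submodule $L$ of $N$ this gives $\theta_n(L)\leq 0$. For a factor module
$H$ of $DA$, factoring $p_n$ through its image gives an exact sequence
\[
\Ext^1_A(B_n,H)\to\Cok\Hom_A(p_n,H)\to\Hom_A(K_n,H).
\]
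By \eqref{eq1.6} and Step 2, the outer terms have bounded dimension. Thus
$\theta_n(H)$ is bounded below, and $w(H)\geq 0$. This proves $w\in C$.

Finally, $\theta_n(B_n)\leq 1$ by \eqref{eq1.7}, and so
\[
\chi(\theta_n)=\theta_n(B_n)-\theta_n(K_n)\leq 1+cd_n
\]
for a constant $c$. Dividing by $d_n^2$, we get $\chi(w)\leq 0$. This
contradicts Step 1 and Lemma \ref{lem1.2}.
\end{proof}

For a class $\mcal{U}$ of modules, we set
$\mcal{U}^{\perp}=\{X:\Hom_A(\mcal{U},X)=0\}$. We use the following facts.
\begin{enumerate}
\item[(a)] A torsion class is determined by the bricks which it contains
(\cite{DIRRT}, Section 3).
\item[(b)] Let $\mcal{U}\subsetneq\mcal{T}$ be torsion classes with no torsion
class strictly between them, and let $\mcal{U}$ be functorially finite. Then
$\mcal{T}$ is functorially finite (\cite{DIJ}, Theorem 3.1). Moreover,
$\mcal{T}\cap\mcal{U}^{\perp}$ is an exact abelian subcategory equivalent to
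$\cat{mod}R$ for a finite dimensional local algebra $R$ (\cite{Ja};
\cite{DIRRT}, Section 4).
\end{enumerate}

\begin{cor} \label{cor1.8}
If $\lp{N}$ is discrete, then there is a chain
\[
0=\mcal{T}_0\subset\mcal{T}_1\subset\dots\subset\mcal{T}_r=\lp{N}
\]
of functorially finite torsion classes such that each
$\mcal{W}_i=\mcal{T}_i\cap\mcal{T}_{i-1}^{\perp}$ is finite.
\end{cor}

\begin{proof}
By Theorem \ref{thm1.5} and (a), $\lp{N}$ contains only finitely many torsion
classes. Take a maximal chain. By (b), its members are functorially finite and
$\mcal{W}_i\cong\cat{mod}R_i$ with $R_i$ local. Since $\mcal{W}_i$ is discrete,
$R_i$ has only finitely many modules of length two. Hence
$\dim\rad R_i/\rad^2R_i\leq 1$, and $R_i\cong k[x]/(x^s)$ for some $s$.
\end{proof}

\begin{cor} \label{cor1.9}
If $\lp{N}$ is not functorially finite, then it contains infinitely many
pairwise nonisomorphic indecomposable modules of the same dimension.
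\end{cor}

\begin{proof}
By Corollary \ref{cor1.8} and the Krull--Schmidt theorem.
\end{proof}

\begin{exmp} \label{exa1.10}
The preinjective modules over the Kronecker algebra form a discrete torsion
class with infinitely many bricks. So Theorem \ref{thm1.5} does not extend to
arbitrary torsion classes.
\end{exmp}

\section{Torsion Classes and Bimodule Problems} \label{s2}

In this section, we compare the classes $\lp{N}$ with bipartite bimodule
problems. We describe a bimodule by its triangular matrix algebra.

\begin{defn} \label{dfn2.1}
Let $\Lambda$ be an algebra with a decomposition $\Lambda=Y_0\oplus X_0$ of left
modules such that $\Hom_{\Lambda}(X_0,Y_0)=0$. The bimodule problem $\mcal{M}$
is the category of morphisms $p:Y\to X$ with $Y\in\cat{add}Y_0$ and
$X\in\cat{add}X_0$. For $N\in\cat{mod}\Lambda$, we denote by $\mcal{M}(N)$ the
full subcategory of those $p$ for which $\Hom_{\Lambda}(p,N)$ is surjective.

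We call $\mcal{M}(N)$ discrete if it has finitely many isomorphism classes for
each pair $(Y,X)$, and finite if it has finitely many isomorphism classes of
indecomposable objects.
\end{defn}

We regard $p$ as a complex in degrees $-1$ and $0$. There are no nonzero
homotopies between such complexes, so $\mcal{M}$ is a full subcategory of
$\cat{D}^{\mathrm{b}}(\cat{mod}\Lambda)$. We write $\Hom$ for morphisms in this
derived category. Then $\mcal{M}(N)$ consists of the $Z\in\mcal{M}$ with
$\Hom(Z,N[1])=0$.

If an indecomposable summand of $Y_0$ occurs in no object of $\mcal{M}(N)$, we
may remove it by passing to $e\Lambda e$ and $eN$ for a suitable idempotent
$e$. So we assume that all of them occur. Let $u:Y_0\to X'$ be a direct sum of
left $\cat{add}X_0$-approximations of the indecomposable summands of $Y_0$. Set
\[
T=X_0\oplus(Y_0\xrightarrow{u}X'), \qquad V=N\oplus S_X\oplus S_Y[1],
\]
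where $S_X$ and $S_Y$ are the tops of $X_0$ and $Y_0$.

\begin{lem} \label{lem2.2}
The following hold.
\begin{enumerate}
\item $\Hom(T,T[1])=0$ and $\Hom(T,V[1])=0$.
\item Every object of $\mcal{M}$ is the cone of a morphism in $\cat{add}T$.
\item The cone of a morphism $f:T_1\to T_0$ in $\cat{add}T$ is isomorphic to an
object of $\mcal{M}(N)$ if and only if $\Hom(f,V)$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every morphism from $Y_0$ to an object of $\cat{add}X_0$ factors through
$u$, so $\Hom(T,T[1])=0$. The terms of $T$ show that
$\Hom(T,S_X[1]\oplus S_Y[2])=0$. Choose $p:Y\to X$ in $\mcal{M}(N)$ with $Y_0$
a direct summand of $Y$. Every morphism $Y_0\to N$ factors through $p|_{Y_0}$,
which factors through $u$. Thus $\Hom(T,N[1])=0$.

(2) Given $p:Y\to X$, choose a left $\cat{add}X_0$-approximation
$u_Y:Y\to X_Y$ which belongs to $\cat{add}T$ as a complex, and write $p=hu_Y$.
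The identity of $Y$ and $(h,1):X_Y\oplus X\to X$ define a termwise split
epimorphism of complexes $u_Y\oplus X\to p$. Its kernel is isomorphic to $X_Y$.

(3) Let $Z$ be the minimal complex of projective modules isomorphic to the cone
of $f$. By (1), $\Hom(Z,V[1])\cong\Cok\Hom(f,V)$. The complex $Z$ is
concentrated in degrees $-2,-1,0$, with $Z^{-2}\in\cat{add}Y_0$ and
$Z^0\in\cat{add}X_0$. By minimality, $\Hom(Z,S_Y[2])=0$ means that $Z^{-2}=0$,
and $\Hom(Z,S_X[1])=0$ means that $Z^{-1}\in\cat{add}Y_0$. Hence
$\Hom(Z,V[1])=0$ if and only if $Z\in\mcal{M}(N)$.
\end{proof}

\begin{prop} \label{prop2.3}
Let $\Gamma=\End(T)$ and $N'=D\Hom(T,V)\in\cat{mod}\Gamma$. Then the following
hold.
\begin{enumerate}
\item If $\mcal{M}(N)$ is discrete, then so is $\lp{N'}$.
\item If $\lp{N'}$ is finite, then so is $\mcal{M}(N)$.
\end{enumerate}
\end{prop}

\begin{proof}
The functor $\Hom(-,T)$ is a duality from $\cat{add}T$ to $\cat{proj}\Gamma$.
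For $f:T_1\to T_0$ in $\cat{add}T$, let $Z_f$ be its cone and set
$L_f=\Cok\Hom(f,T)$. By Lemma \ref{lem2.2} (1), $L_f\cong\Hom(Z_f,T[1])$. As in
\cite{HKM}, Lemma 3.1, right exactness of the tensor product gives
\[
\Cok\Hom(f,V)\cong\Hom(T,V)\otimes_{\Gamma}L_f\cong D\Hom_{\Gamma}(L_f,N').
\]
By Lemma \ref{lem2.2} (3), we have $Z_f\in\mcal{M}(N)$, up to isomorphism, if
and only if $L_f\in\lp{N'}$.

(1) Write each $L\in\lp{N'}$ of a given dimension as $L_f$, using a minimal
projective presentation. The terms of the complexes $Z_f$ have bounded
dimension, so only finitely many isomorphism classes of $Z_f$ occur. Since
$Z_f$ determines $L$, the assertion follows.

(2) By Lemma \ref{lem2.2} (2), every object of $\mcal{M}(N)$ has the form $Z_f$
with $L_f\in\lp{N'}$. A projective presentation is the direct sum of minimal
presentations of indecomposable modules and a split epimorphism. Hence $Z_f$ is
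a direct sum of an object of $\cat{add}T$ and of cones attached to the finitely
many indecomposable modules in $\lp{N'}$.
\end{proof}

\begin{thm} \label{thm2.4}
The following are equivalent.
\begin{enumerate}
\item Every discrete bimodule problem $\mcal{M}$ is finite.
\item For every algebra $A$ and every $N\in\cat{mod}A$, if $\lp{N}$ is
discrete, then it is finite.
\item Every discrete category of the form $\mcal{M}(N)$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2). Take the chain of Corollary \ref{cor1.8}, and assume
inductively that $\mcal{T}_{i-1}$ is finite. Since $\mcal{W}_i$ is finite too,
the bifunctor $\Ext^1_A(Y,X)$, with $Y\in\mcal{W}_i$ and
$X\in\mcal{T}_{i-1}$, defines a bimodule problem $\mcal{M}$. Its objects are the
extensions
\[
0\to X\to E\to Y\to 0 .
\]
The middle terms are exactly the modules in $\mcal{T}_i$, and $X$ is the
$\mcal{T}_{i-1}$-torsion submodule of $E$. Therefore two objects of $\mcal{M}$
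are isomorphic if and only if their middle terms are. Thus $\mcal{M}$ is
discrete, and hence finite. Passing to the middle term preserves direct sums,
so $\mcal{T}_i$ is finite.

(2) $\Rightarrow$ (3). By Proposition \ref{prop2.3}.

(3) $\Rightarrow$ (1). Take $N=0$.
\end{proof}

\begin{rem} \label{rem2.5}
We have not proved that the conditions of Theorem \ref{thm2.4} hold. The case
$N=0$ of (2) is the classical second Brauer--Thrall theorem. The implication
(1) $\Rightarrow$ (3) is not formal, because $\mcal{M}(N)$ can be discrete when
$\mcal{M}$ is not.
\end{rem}

\section{Modules of Bounded Projective Dimension} \label{s3}

In this section, we apply Theorem \ref{thm2.4} to subcategories which need not
be torsion classes. For $W\in\cat{mod}A$ and $n\geq 0$, let $\mcal{P}_n(W)$ be
the class of modules $E$ of projective dimension at most $n$ such that
$\Ext^i_A(E,W)=0$ for all $i>0$.

\begin{prop} \label{prop3.1}
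Assume that every discrete bimodule problem is finite. If $\mcal{P}_n(W)$ is
discrete, then it is finite.
\end{prop}

\begin{proof}
The case $n=0$ is clear. Let $n>0$. By induction, $\mcal{P}_{n-1}(W)$ is
finite. So the morphisms $p:Y\to P$ with $Y\in\mcal{P}_{n-1}(W)$ and
$P\in\cat{proj}A$ form a bimodule problem $\mcal{M}$. The functor
$\Hom_A(-,DA\oplus W)$ defines a module $N$ over its triangular matrix algebra.

An object $p$ lies in $\mcal{M}(N)$ if and only if $p$ is injective and
$\Ext^1_A(\Cok p,W)=0$. By dimension shifting, the cokernels of these morphisms
are exactly the modules in $\mcal{P}_n(W)$. Two injective morphisms $Y\to P$
with isomorphic cokernels are isomorphic in $\mcal{M}$, as in Step 1 of the
proof of Theorem \ref{thm1.5}. Hence $\mcal{M}(N)$ is discrete. By Theorem
\ref{thm2.4} it is finite, and then so is $\mcal{P}_n(W)$.
\end{proof}

\begin{thebibliography}{DIRRT}

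\bibitem[AI]{AI} S. Asai and O. Iyama, Semistable torsion classes and canonical
decompositions in Grothendieck groups, Proc. London Math. Soc. 129 (2024).

\bibitem[AS]{AS} M. Auslander and S. O. Smal\o, Almost split sequences in
subcategories, J. Algebra 69 (1981), 426--454.

\bibitem[Ba]{Ba} R. Bautista, On algebras of strongly unbounded representation
type, Comment. Math. Helv. 60 (1985), 392--399.

\bibitem[Bo]{Bo} K. Bongartz, Indecomposables are standard, Comment. Math.
Helv. 60 (1985), 400--410.

\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama and G. Jasso, $\tau$-tilting finite
algebras, bricks, and $g$-vectors, Int. Math. Res. Not. (2019), 852--892.

\bibitem[DIRRT]{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten and
H. Thomas, Lattice theory of torsion classes: beyond $\tau$-tilting theory,
Trans. Amer. Math. Soc. Ser. B 10 (2023), 542--612.

\bibitem[Fe]{Fe} J. Fei, Tropical $F$-polynomials and general presentations,
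J. London Math. Soc. 107 (2023), 2079--2120.

\bibitem[HKM]{HKM} M. Hoshino, Y. Kato and J. Miyachi, On $t$-structures and
torsion theories induced by compact objects, J. Pure Appl. Algebra 167 (2002),
15--35.

\bibitem[Ja]{Ja} G. Jasso, Reduction of $\tau$-tilting modules and torsion
pairs, Int. Math. Res. Not. (2015), 7190--7237.

\bibitem[MP1]{MP1} K. Mousavand and C. Paquette, On the bricks (Schur
representations) of finite dimensional algebras, arXiv:2508.11789.

\bibitem[MP2]{MP2} K. Mousavand and C. Paquette, A proof of the second
brick-Brauer--Thrall conjecture for $E$-infinite algebras, arXiv:2609.31417.

\bibitem[NR]{NR} L. A. Nazarova and A. V. Roiter, Kategorielle
Matrizen-Probleme und die Brauer--Thrall-Vermutung, Mitt. Math. Sem. Giessen
115 (1975).

\bibitem[Ri]{Ri} C. M. Ringel, Report on the Brauer--Thrall conjectures, in:
Representation Theory I, Lecture Notes in Math. 831, Springer, 1980, 104--136.

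\end{thebibliography}

\end{document}
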